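\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\nd}{\nu_{\mathrm d}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[When linear relations force linear resolutions]{When linear relations force linear resolutions for squarefree powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarra, Qureshi and Terai characterized the linearly related squarefree powers $I(G)^{[p]}$ of an edge ideal. They decided when $I(G)^{[p]}$ has a linear resolution if the complement of $G$ is triangle-free, and asked what happens for the remaining graphs. We answer this question for almost all graphs: for a random graph $G$ of fixed edge density, with probability tending to one, every linearly related squarefree power of $I(G)$ has a linear resolution. More generally, we obtain an exact combinatorial formula for $\reg I(G)^{[p]}$, valid over every field, for all $p\geq C(\log n)^2$. It follows from a deterministic theorem, which also applies to Paley graphs. For an arbitrary graph we show that the resolutions become linear at most $3\alpha(G)/2$ steps after the first syzygies do, where $\alpha(G)$ is the independence number. For claw-free graphs the delay is at most one step, which is best possible.
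\end{abstract}

\maketitle

\section*{Introduction}

By Fr\"oberg's theorem \cite{Fr}, the edge ideal $I(G)$ of a graph $G$ has a linear resolution exactly when the complement of $G$ is chordal. The corresponding problem for ordinary powers was solved recently. H\`a \cite{Ha} and Dupont Garc\'ia \cite{DG} proved the conjecture of Nevo and Peeva \cite{NP} on gap-free graphs, and Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} expressed $\reg I(G)^p$, for every graph, through the regularities of edge ideals of induced subgraphs.

Much less is known about the squarefree power $I(G)^{[p]}$, whose generators correspond to the matchings of size $p$. The last nonzero one, with $p$ equal to the matching number $\nu(G)$, has a linear resolution \cite[Theorem~5.1]{BHZ}. The regularity of the others was first studied in \cite{EHHM}. It is bounded above by $p+\nu(G)$ \cite{HS} and below in terms of admissible matchings \cite{CDRS,EH1}. The first exponent giving a linear resolution is studied in \cite{EH2}. The formula of \cite{DM} gives only an upper bound here. For most graphs no ordinary power is linear, whereas the squarefree powers always become linear eventually.

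The first syzygies were understood by Navarra, Qureshi and Terai \cite{NQT}. Call a matching \emph{disconnected} if its vertices induce a disconnected subgraph, as in \cite{GMPSS}. Let $\nd(G)$ be the largest size of a disconnected matching, with $\nd(G)=0$ if there is none. The main theorem of \cite{NQT} says that $I(G)^{[p]}$ is linearly related if and only if $p\geq\nd(G)$. For graphs with independence number $\alpha(G)\leq2$, the same paper describes the linear resolutions through the homology of a neighbourhood complex. It leaves the following problem open \cite[Section~6]{NQT}.

\medskip
\noindent\textbf{Problem.} For a graph $G$ with $\alpha(G)\geq3$, decide combinatorially when $I(G)^{[p]}$ has a linear resolution.
\medskip

Our first result solves this problem for almost all graphs, and also computes the regularity. For a matching $M$, let $Q(M)$ be the set of vertices that are neither covered by $M$ nor adjacent to a vertex covered by $M$.

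\begin{Theorem}[Theorem~\ref{Thm: random}]\label{Intro: random}
Fix $0<\theta<1$, and let $G$ be the random graph $G(n,\theta)$. There is a constant $C=C(\theta)$ such that, with probability tending to $1$, the following hold over every field.
\begin{enumerate}
\item[(a)] For $1\leq p\leq\nu(G)$, the ideal $I(G)^{[p]}$ has a linear resolution if and only if it is linearly related, that is, if and only if $p\geq\nd(G)$. Moreover, $\nd(G)=\bigl((1-\theta)^2/2+o(1)\bigr)n$.
\item[(b)] For $C(\log n)^2\leq p\leq\nu(G)$,
\[
\reg I(G)^{[p]}=2p+\max\{|M| : M\text{ is an induced matching and }\nu(G[Q(M)])\geq p\}.
\]
\end{enumerate}
\end{Theorem}

Earlier work on almost all edge ideals, such as \cite{BY,EO}, concerns the ideal $I(G)$ itself. Randomness enters our proof only through the sizes of pairs of sets with no edges between them. Let $\kappa_j(G)$ be the maximum of $|A|+|B|$ over disjoint sets $A,B$ with no edges between them and $|A|,|B|\geq2j+1$. Put $\kappa_j(G)=0$ if there is no such pair.

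\begin{Theorem}[Theorem~\ref{Thm: exact}]\label{Intro: exact}
Let $G$ be any graph, and let $j\geq1$ and $p\leq\nu(G)$ satisfy
\[
2p\geq\max\{\kappa_j(G),6j\}+2\alpha(G)+2 .
\]
Then $\reg I(G)^{[p]}\geq2p+j$ if and only if $G$ has an induced matching $M$ of size $j$ with $\nu(G[Q(M)])\geq p$.
\end{Theorem}

Some hypothesis is needed, because a linearly related squarefree power can fail to have a linear resolution \cite{NQT}. We show that for every graph this can happen only in a window whose length is controlled by $\alpha(G)$, however large $\nd(G)$ is.

\begin{Theorem}[Theorem~\ref{Thm: all}]\label{Intro: all}
For every graph $G$ and $1\leq p\leq\nu(G)$,
\[
\reg I(G)^{[p]}\leq\max\Bigl\{2p,\ p+\nd(G)+\tfrac32\alpha(G)\Bigr\}.
\]
Thus $I(G)^{[p]}$ is not linear for $p<\nd(G)$, and it is linear for $p\geq\nd(G)+\lfloor3\alpha(G)/2\rfloor$.
\end{Theorem}

For claw-free graphs the window consists of a single exponent. This class contains all line graphs and all graphs with $\alpha(G)\leq2$.

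\begin{Theorem}[Theorem~\ref{Thm: claw}]\label{Intro: claw}
If $G$ is claw-free and $2\leq p\leq\nu(G)$, then
\[
\reg I(G)^{[p]}\leq\max\{2p,\ p+\nd(G)+1\}.
\]
Thus, for $p\geq2$ and $p\neq\nd(G)$, the ideal $I(G)^{[p]}$ has a linear resolution if and only if it is linearly related.
\end{Theorem}

For $\alpha(G)\leq2$ the last assertion is due to \cite{NQT}. The examples given there show that at $p=\nd(G)$ the answer can depend on the field, so no invariant of the graph alone can settle the remaining exponent. We do not obtain a characterization valid for every graph. In particular, we do not know whether the one-step bound holds in general once $p\geq\reg I(G)-1$; see Question~\ref{Q: sharp}.

The main tool is a simplicial complex on two copies of the vertex set, with the same homology as the Stanley--Reisner complex of $I(G)^{[p]}$. We cut it into pieces indexed by sets of vertices $U$ and estimate each piece in two ways. The first estimate shows that a nonlinear syzygy needs $|U|\geq2p-\alpha(G)$. The second shows that, after deleting a few vertices, $U$ lies in a disconnected induced subgraph. The second estimate plays the role that the bounds on weighted independence complexes play in \cite{DG,DM}, but it is proved with alternating paths.

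Section~\ref{Sec: prelim} fixes the notation. Section~\ref{Sec: model} introduces the doubled complex and proves the two estimates. Theorem~\ref{Intro: all} is proved in Section~\ref{Sec: all}, Theorems~\ref{Intro: exact} and~\ref{Intro: random} in Section~\ref{Sec: exact}, and Theorem~\ref{Intro: claw} in Section~\ref{Sec: claw}. Section~\ref{Sec: questions} lists some open questions.

\section{Preliminaries}\label{Sec: prelim}

\subsection{Graphs and matchings}
Let $G$ be a finite simple graph on $V$. For $A\subseteq V$ we write $G[A]$ for the induced subgraph. We write $\nu(A)$, $\alpha(A)$ and $c(A)$ for its matching number, independence number and number of connected components. The set $N(A)$ consists of the vertices with a neighbour in $A$, and
\[
Q(A)=V\setminus(A\cup N(A)).
\]
For a matching $M$ with vertex set $V(M)$ we put $Q(M)=Q(V(M))$. The matching is \emph{induced} if $G[V(M)]$ has no other edges. Two disjoint sets are \emph{anticomplete} if no edge joins them. The invariants $\nu$, $\nd$, $\alpha$ and $\kappa_j$ do not increase on passing to an induced subgraph.

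The vertices missed by a maximum matching are independent, so
\begin{equation}\label{Eq: cover}
|A|\leq2\nu(A)+\alpha(A).
\end{equation}
If $A$ and $B$ are anticomplete and both contain an edge, then
\begin{equation}\label{Eq: split}
\nu(A)+\nu(B)\leq\nd(G).
\end{equation}

\subsection{Families of sets}
Fix a field $K$. A family $\cF$ of subsets of a finite set is \emph{convex} if $F\subseteq F'\subseteq F''$ and $F,F''\in\cF$ imply $F'\in\cF$. Such a family is a difference of two simplicial complexes. It therefore has a chain complex $C(\cF)$ over $K$ with basis $\cF$, in which the terms of the simplicial boundary lying outside $\cF$ are omitted. We grade by cardinality and denote the homology by $h_i(\cF)$. For a simplicial complex $\Sigma$ we have $h_i(\Sigma)=\widetilde H_{i-1}(\Sigma;K)$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $\cF'\subseteq\cF$ is closed under taking subsets within $\cF$, there is a long exact sequence
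$h_i(\cF')\to h_i(\cF)\to h_i(\cF\setminus\cF')\to h_{i-1}(\cF')$.
\item[(F2)] Let $\varphi$ be an order-preserving map from $\cF$ to a poset. Its fibres are convex. If $h_i(\cF)\neq0$, then $h_i$ of some fibre is nonzero. This follows from (F1) along a linear extension of the poset.
\item[(F3)] A cone has no homology. For convex families $\cF_1,\cF_2$ on disjoint sets, the family $\{F_1\cup F_2 : F_1\in\cF_1,\ F_2\in\cF_2\}$ has chain complex $C(\cF_1)\otimes C(\cF_2)$.
\end{enumerate}

\subsection{Squarefree powers}
For $p\geq1$, the ideal $I(G)^{[p]}\subseteq K[x_v:v\in V]$ is generated by the products $\prod_{v\in V(M)}x_v$ over the matchings $M$ of size $p$. Its Stanley--Reisner complex is
\[
\Delta_p(G)=\{F\subseteq V:\nu(F)\leq p-1\}.
\]
Thus $\Delta_1(G)=\Ind(G)$ is the independence complex, and we let $\Delta_0(G)$ be the empty family. For $1\leq p\leq\nu(G)$, Hochster's formula gives
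\begin{equation}\label{Eq: Hochster}
\reg I(G)^{[p]}=1+\max\{i: h_i(\Delta_p(G[W]))\neq0\text{ for some }W\subseteq V\}.
\end{equation}
The resolution is linear exactly when this number is $2p$. We quote two results.

\begin{Theorem}[{\cite[Section~3]{NQT}}]\label{Thm: NQT}
For $1\leq p\leq\nu(G)$, the ideal $I(G)^{[p]}$ is linearly related if and only if $p\geq\nd(G)$.
\end{Theorem}

In \cite{NQT} this is stated for $p\geq2$, as the absence of a disconnected matching of size $p+1$. The two forms agree, since every larger disconnected matching contains one of size $p+1$. The case $p=1$ is the classical criterion that $G$ be gap-free.

\begin{Theorem}[Hibi and Seyed Fakhari \cite{HS}]\label{Thm: HS}
For $1\leq p\leq\nu(G)$ one has $\reg I(G)^{[p]}\leq p+\nu(G)$.
\end{Theorem}

Put $\Lambda_k(G)=\{F\subseteq V:\nu(F)=k\}=\Delta_{k+1}(G)\setminus\Delta_k(G)$. The second assertion in part (3) below is well known; see \cite{Ka}.

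\begin{Lemma}\label{Lem: basic}
Let $p\geq1$ and $k\geq0$.
\begin{enumerate}
\item If $h_i(\Delta_p(G))\neq0$, then $i\leq p+\nu(G)-1$. If $h_i(\Lambda_k(G))\neq0$, then $i\leq k+\nu(G)$.
\item If $V\neq\emptyset$, then $h_i(\Delta_p(G))\to h_i(\Lambda_{p-1}(G))$ is injective.
\item If $h_s(\Ind(G))\neq0$, then $\nu(G)\geq s$. If moreover $|V|=2s$, then $G$ is a disjoint union of $s$ edges.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first assertion is Theorem~\ref{Thm: HS} if $p\leq\nu(G)$. Otherwise $\Delta_p(G)$ is a simplex and the assertion is trivial. The second follows from the first and (F1).

(2) Adding a fixed vertex to a face of $\Delta_{p-1}(G)$ gives a face of $\Delta_p(G)$. Hence the inclusion $\Delta_{p-1}(G)\subseteq\Delta_p(G)$ factors through a cone, and (F1) applies.

(3) The inequality is (1) for $p=1$. Let $|V|=2s$ and $v\in V$. Since $\nu(G-v)<s$, we have $h_s(\Ind(G-v))=0$. So the link $\Ind(G[Q(\{v\})])$ has nonzero $h_{s-1}$, and $|Q(\{v\})|\geq2s-2$. Thus $v$ has degree at most one. It is not isolated, because $\Ind(G)$ is not a cone.
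\end{proof}

\section{A doubled model for the Stanley--Reisner complex}\label{Sec: model}

Fix $p\geq1$ and write $\alpha=\alpha(G)$. We regard a pair $(O,S)$ of subsets of $V$ as a subset, of cardinality $|O|+|S|$, of the disjoint union of two copies of $V$. Put
\[
\Gamma=\Gamma(G)=\{(O,S): |S|+\nu(O\setminus S)\leq p-1\}.
\]
Deleting a vertex lowers a matching number by at most one, so $\Gamma$ is a simplicial complex.

\begin{Lemma}\label{Lem: model}
For every $i$ we have $h_i(\Gamma)\cong h_i(\Delta_p(G))$.
\end{Lemma}

\begin{proof}
The faces with $S=\emptyset$ form the subcomplex $\Delta_p(G)$. Fix $S\neq\emptyset$ and $v\in S$. Whether $(O,S)$ is a face does not depend on whether $v\in O$. So the faces with this $S$ form a cone or the empty family. Now apply (F2) and (F1).
\end{proof}

For $O\subseteq V$, let $O^+$ be the set of non-isolated vertices of $G[O]$. The map $(O,S)\mapsto O^+\cup S$ is order-preserving. We denote its fibres by
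\[
P_U=P_U(G)=\{(O,S)\in\Gamma: O^+\cup S=U\},\qquad U\subseteq V.
\]
Our first estimate compares the homological degree with $|U|$.

\begin{Lemma}\label{Lem: size}
If $h_i(P_U)\neq0$, then $i\leq|U|+\alpha$.
\end{Lemma}

\begin{proof}
For $T,Y\subseteq V$ let $\cB(T,Y)=\{B\subseteq T: Y\subseteq N(B)\}$. We claim that $h_b(\cB(T,Y))=0$ for $b>|Y|$. If $Y=\emptyset$, the family is a simplex and this is clear. If $y\in Y$, then
\[
\cB(T,Y)=\cB(T,Y\setminus\{y\})\setminus\cB(T\setminus N(y),Y\setminus\{y\}),
\]
and the claim follows from (F1) by induction on $|Y|$.

Apply (F2) to $P_U$, first with the map $(O,S)\mapsto S$ and then, for fixed $S$, with the map $O\mapsto O\setminus S$. We obtain sets $S$ and $A$ such that the faces of $P_U$ with these values of $S$ and $O\setminus S$ have nonzero $h_i$. These faces are of the form $(A\cup B,S)$ with $B\subseteq S$, and membership in $\Gamma$ does not depend on $B$.

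The condition $(A\cup B)^+\cup S=U$ says that $S\subseteq U$, that $U\setminus S\subseteq A$, and that a vertex of $A$ has a neighbour in $A\cup B$ exactly when it lies in $U$. Put $A_0=A\setminus U$, and let $Y$ be the set of vertices of $A\cap U$ that are isolated in $G[A]$. The sets $B$ that occur are then exactly the members of $\cB(S\setminus N(A_0),Y)$. The face $(A\cup B,S)$ has cardinality $|U|+|A_0|+|B|$, so the claim gives $i\leq|U|+|A_0|+|Y|$. Finally, $A_0$ and $Y$ are disjoint sets of isolated vertices of $G[A]$, whence $|A_0|+|Y|\leq\alpha$.
\end{proof}

The second estimate rests on the next lemma, which is where connectivity enters. We need only the case $X=\emptyset$, but the set $X$ is required for the induction. For disjoint $H,X\subseteq V$ and an integer $q$, consider the simplicial complex
\[
E(H,X,q)=\{S\subseteq H: |S|+\nu((H\cup X)\setminus S)\leq q\}.
\]

\begin{Lemma}\label{Lem: purity}
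Assume that some matching of $G[H\cup X]$ covers $X$. If $h_u(E(H,X,q))\neq0$, then
\[
|H|+|X|+u\leq2q+c(H).
\]
\end{Lemma}

\begin{proof}
Call a matching of $G[H\cup X]$ \emph{good} if it covers $X$. We argue by induction on $|H|$.

\textit{Step 1: every $w\in H$ is missed by some good matching.} Suppose that all good matchings cover $w$, and fix one of them, $M$. Let $S\subseteq H\setminus\{w\}$, and suppose that a maximum matching $M'$ of $G[(H\cup X)\setminus S]$ misses $w$. The component of the symmetric difference $M\triangle M'$ containing $w$ is a path $P$. Let $y$ be its other end.

If $y\in H$, then $M\triangle P$ is a good matching missing $w$, which is impossible. So $y\in X$, and $y$ is covered by $M$ and not by $M'$. The inner vertices of $P$ are covered by $M'$, so $P$ avoids $S$. Then $P$ augments $M'$, which is also impossible.

Hence every maximum matching of $G[(H\cup X)\setminus S]$ covers $w$. It follows that adding $w$ to $S$ does not change $|S|+\nu((H\cup X)\setminus S)$. Thus $E(H,X,q)$ is a cone or the empty family, contrary to the hypothesis.

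\textit{Step 2: $H$ is independent.} Let $M$ be a good matching, with $V(M)=X\cup B$ and $B\subseteq H$. Every face $S$ satisfies
\[
q\geq|S|+|M|-|S\cap B|=|S\setminus B|+\frac{|X|+|B|}2\geq\frac{|X|+|S|}2 .
\]
So $|X|+u\leq2q$. This is the assertion, since $c(H)=|H|$.

\textit{Step 3: $H$ contains an edge.} Choose a leaf $v$ of a spanning tree of a component of $G[H]$ with at least two vertices, and a neighbour $x\in H$ of $v$. Put $H'=H\setminus\{v\}$, so that $c(H')=c(H)$. The deletion and the link of $v$ in $E(H,X,q)$ are
\[
E(H',X\cup\{v\},q)\qquad\text{and}\qquad E(H',X,q-1).
\]
Both satisfy the assumption of the lemma. For the link, take a good matching missing $v$. For the deletion, take a good matching missing $x$, and add the edge $\{v,x\}$ if it also misses $v$. By (F1), either the deletion has nonzero $h_u$ or the link has nonzero $h_{u-1}$. In both cases the inductive hypothesis is the required inequality.
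\end{proof}

We now cut $P_U$ further by the order-preserving map $(O,S)\mapsto O^+$. Let $H\subseteq U$ be such that $G[H]$ has no isolated vertex. The faces of $P_U$ with $O^+=H$ are the pairs
\begin{equation}\label{Eq: faces}
\bigl(H\cup J,\ (U\setminus H)\cup S'\bigr),\qquad J\in\Ind(G[Q(H)]),\quad S'\in E(H,\emptyset,p-1-|U\setminus H|).
\end{equation}
Indeed, the vertices of $J$ are isolated in $G[H\cup J]$ and do not affect matching numbers. For a convex family $\cJ\subseteq\Ind(G[Q(H)])$, let $P_{U,H}(\cJ)$ be the family of the faces \eqref{Eq: faces} with $J\in\cJ$.

\begin{Lemma}\label{Lem: layers}
If $h_{2p-2+\delta}(P_{U,H}(\cJ))\neq0$, then there is an $s$ with $h_s(\cJ)\neq0$ and
\[
\delta+|U\setminus H|\leq c(H)+s\leq\alpha .
\]
\end{Lemma}

\begin{proof}
Put $q=p-1-|U\setminus H|$. The face \eqref{Eq: faces} has cardinality $|U|+|J|+|S'|$. By (F3), $2p-2+\delta=|U|+s+u$ for some $s,u$ with $h_s(\cJ)\neq0$ and $h_u(E(H,\emptyset,q))\neq0$. Lemma~\ref{Lem: purity} gives $|H|+u\leq2q+c(H)$, and the first inequality follows. A member of $\cJ$ of size $s$, together with one vertex from each component of $G[H]$, is an independent set. This gives the second inequality.
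\end{proof}

\section{Linear resolutions for an arbitrary graph}\label{Sec: all}

\begin{Theorem}\label{Thm: all}
For every graph $G$ and $1\leq p\leq\nu(G)$,
\[
\reg I(G)^{[p]}\leq\max\Bigl\{2p,\ p+\nd(G)+\tfrac32\alpha(G)\Bigr\}.
\]
\end{Theorem}

\begin{proof}
By \eqref{Eq: Hochster} and the monotonicity of $\nd$ and $\alpha$, it is enough to prove the following for every graph $G$. If $h_i(\Delta_p(G))\neq0$ with $i=2p-2+\delta$ and $\delta\geq2$, then $i+1\leq p+\nd(G)+\frac32\alpha$.

By Lemma~\ref{Lem: model} and (F2), there is a $U$ with $h_i(P_U)\neq0$, and then an $H\subseteq U$ such that the family \eqref{Eq: faces} has nonzero $h_i$. If $H=\emptyset$, the faces of this family have at most $p-1+\alpha$ elements, and we are done.

Let $H\neq\emptyset$, and take $s$ as in Lemma~\ref{Lem: layers}. Then $c(H)+s\geq2$. So either $G[H]$ is disconnected, or $s\geq1$ and $Q(H)$ contains an edge by Lemma~\ref{Lem: basic}(3). In both cases \eqref{Eq: split} gives $\nu(H)\leq\nd(G)$. We also have $\alpha(H)+s\leq\alpha$ and $c(H)\leq\alpha$. Lemmas~\ref{Lem: size} and~\ref{Lem: layers} and inequality \eqref{Eq: cover} now give
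\begin{align*}
2(i+1-p)=i+\delta&\leq|H|+|U\setminus H|+\delta+\alpha\\
&\leq2\nu(H)+\alpha(H)+c(H)+s+\alpha\ \leq\ 2\nd(G)+3\alpha .\qedhere
\end{align*}
\end{proof}

Theorem~\ref{Intro: all} follows from this bound and Theorem~\ref{Thm: NQT}. In particular, consider any sequence of graphs with $\alpha(G)=o(\nd(G))$. Over every field, the first squarefree power with a linear resolution has exponent $(1+o(1))\nd(G)$.

\section{An exact formula for the regularity}\label{Sec: exact}

\subsection{The deterministic theorem}
We begin with a lower bound, of the same kind as the bounds by admissible matchings in \cite{CDRS,EH1}.

\begin{Lemma}\label{Lem: lower}
If $G$ has an induced matching $M$ of size $j\geq0$ with $\nu(Q(M))\geq p\geq1$, then $\reg I(G)^{[p]}\geq2p+j$.
\end{Lemma}

\begin{proof}
Let $B\subseteq Q(M)$ be the vertex set of a matching of size $p$. Then $\Delta_p(G[B])$ is the boundary of a simplex, and its $h_{2p-1}$ is nonzero.

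Suppose that $G''$ is the disjoint union of a graph $G'$ with nonempty vertex set and an edge $\{x,y\}$. The faces of $\Delta_p(G'')$ avoiding $y$ form a cone with apex $x$. Among the faces containing $y$, those of the form $F\cup\{y\}$ and $F\cup\{x,y\}$ with $F\in\Delta_{p-1}(G')$ span an acyclic subcomplex. The remaining faces are the sets $F\cup\{y\}$ with $F\in\Lambda_{p-1}(G')$. Hence $h_{i+1}(\Delta_p(G''))\cong h_i(\Lambda_{p-1}(G'))$, and this contains $h_i(\Delta_p(G'))$ by Lemma~\ref{Lem: basic}(2).

Adding the edges of $M$ one at a time, we get $h_{2p-1+j}(\Delta_p(G[B\cup V(M)]))\neq0$.
\end{proof}

\begin{Theorem}\label{Thm: exact}
Let $G$ be a graph, and let $j\geq1$ and $p\leq\nu(G)$ satisfy
\begin{equation}\label{Eq: hyp}
2p\geq\max\{\kappa_j(G),6j\}+2\alpha(G)+2 .
\end{equation}
Then $\reg I(G)^{[p]}\geq2p+j$ if and only if $G$ has an induced matching $M$ of size $j$ with $\nu(Q(M))\geq p$.
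\end{Theorem}

\begin{proof}
One implication is Lemma~\ref{Lem: lower}. For the other, let $\mathcal M$ be the set of induced matchings of size $j$, and assume that $\nu(Q(M))\leq p-1$ for all $M\in\mathcal M$. This assumption and \eqref{Eq: hyp} pass to induced subgraphs. By \eqref{Eq: Hochster} and Lemma~\ref{Lem: model}, it suffices to prove that $h_i(\Gamma)=0$ for
\[
i=2p-2+\delta,\qquad\delta\geq j+1 .
\]
Write $\alpha=\alpha(G)$ and $\kappa=\kappa_j(G)$, and put $V_M=V(M)\cup Q(M)$ for $M\in\mathcal M$. We will show that all the homology in degree $i$ comes from the subgraphs $G[V_M]$.

Call a set $U$ \emph{large} if $|U|\geq2p-\alpha-1$, and \emph{small} otherwise. By \eqref{Eq: hyp}, a large set satisfies
\begin{equation}\label{Eq: large}
|U|-\alpha>\max\{\kappa,6j\}.
\end{equation}

\textit{Claim 1. A large set $U$ is contained in $V_M$ for at most one $M\in\mathcal M$.}

Suppose that $U\subseteq V_M\cap V_{M'}$ with $M\neq M'$. An induced matching is determined by its vertex set, so $B=V(M)\cup V(M')$ has between $2j+1$ and $4j$ elements. The set $A=U\setminus B$ is anticomplete to $B$. By \eqref{Eq: large}, $|A|\geq2j+1$ and $|A|+|B|>\kappa$. This contradicts the definition of $\kappa$.

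\textit{Claim 2. If $U$ is large and $h_i(P_U)\neq0$, then $U\subseteq V_M$ for some $M\in\mathcal M$.}

By (F2) and Lemma~\ref{Lem: layers}, there are a set $H\subseteq U$, with no isolated vertex in $G[H]$, and an $s$ such that, writing $Q=Q(H)$,
\begin{equation}\label{Eq: term}
h_s(\Ind(G[Q]))\neq0,\qquad j+1+|U\setminus H|\leq c(H)+s\leq\alpha .
\end{equation}
By \eqref{Eq: large}, $|H|>\max\{\kappa,6j\}$. So whenever the components of $G[H\cup Q]$ are divided into two groups, one group has at most $2j$ vertices.

If every component had at most $2j$ vertices, some group would have between $2j+1$ and $4j$ vertices, and the other group at least $2j+1$. This is impossible. Hence there is a component $H_1$ such that $R=(H\cup Q)\setminus H_1$ has at most $2j$ vertices. Since $H$ and $Q$ are anticomplete and $|H|>2j$, we have $H_1\subseteq H$.

The set $R$ consists of $Q$ and the other $c(H)-1$ components of $G[H]$. Each of these components has at least two vertices, and $|Q|\geq2s$ by Lemma~\ref{Lem: basic}(3). Therefore $c(H)-1+s\leq j$. Comparing with \eqref{Eq: term}, we see that equality holds throughout. That is, $U=H$, the other components of $G[H]$ are single edges, $|Q|=2s$ and $|R|=2j$. By Lemma~\ref{Lem: basic}(3), $G[Q]$ is a disjoint union of edges. So $R=V(M)$ for some $M\in\mathcal M$. As $H_1\subseteq Q(M)$, we obtain $U\subseteq V_M$.

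\textit{Claim 3. If $U\subseteq V_M$ is large, then $h_i\bigl(P_U(G)\setminus P_U(G[V_M])\bigr)=0$.}

The fibres of this family under $(O,S)\mapsto O^+$ are the families $P_{U,H}(\cJ)$, where $\cJ$ consists of the independent subsets of $Q(H)$ not contained in $V_M$. Suppose that one of them has nonzero $h_i$. Then there is a vertex $v\in Q(H)\setminus V_M$, and $|U\setminus H|\leq\alpha$ by Lemma~\ref{Lem: layers}. The sets $A=H\setminus V(M)$ and $B=V(M)\cup\{v\}$ are anticomplete, and $|B|=2j+1$. By \eqref{Eq: large}, $|A|\geq2j+1$ and $|A|+|B|>\kappa$, a contradiction.

\textit{Conclusion.} For an induced subgraph $G'$ of $G$, let $\Gamma^0(G')$ be the subcomplex of $\Gamma(G')$ formed by the pieces $P_U(G')$ with $U$ small. By Lemma~\ref{Lem: size} and (F2),
\begin{equation}\label{Eq: small}
h_m(\Gamma^0(G'))=0\qquad\text{for all }m\geq2p-1 .
\end{equation}
Let $\Gamma^1\supseteq\Gamma^0(G)$ be the subcomplex of $\Gamma$ formed by the pieces $P_U$ such that $U$ is small or is contained in some $V_M$. By Claim~2, $h_i(\Gamma\setminus\Gamma^1)=0$. In view of \eqref{Eq: small}, it remains to prove that $h_i(\Gamma^1\setminus\Gamma^0(G))=0$.

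By Claim~1, the chain complex of $\Gamma^1\setminus\Gamma^0(G)$ is the direct sum of the complexes $C(L_M)$, $M\in\mathcal M$, where $L_M$ is the union of the pieces $P_U(G)$ with $U\subseteq V_M$ large. Consider the natural maps
\[
h_i\bigl(\Gamma(G[V_M])\bigr)\longrightarrow h_i\bigl(\Gamma(G[V_M])\setminus\Gamma^0(G[V_M])\bigr)\longrightarrow h_i(L_M).
\]
The first is surjective by \eqref{Eq: small}, since $i-1\geq2p-1$. The second is surjective by Claim~3 and (F2). Finally, $\nu(V_M)=j+\nu(Q(M))\leq p+j-1$. By Lemmas~\ref{Lem: model} and~\ref{Lem: basic}(1), the complex $\Gamma(G[V_M])$ has no homology in degrees above $2p+j-2$. As $i\geq2p+j-1$, we conclude that $h_i(L_M)=0$.
\end{proof}

\begin{Corollary}\label{Coro: iff}
Suppose that $2\nd(G)\geq\max\{\kappa_1(G),6\}+2\alpha(G)+2$. Then, for $1\leq p\leq\nu(G)$ and over every field, $I(G)^{[p]}$ has a linear resolution if and only if it is linearly related.
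\end{Corollary}

\begin{proof}
If $I(G)^{[p]}$ is linearly related, then $p\geq\nd(G)$, so \eqref{Eq: hyp} holds for $j=1$. By \eqref{Eq: split}, no edge $e$ satisfies $\nu(Q(e))\geq p$. Hence $\reg I(G)^{[p]}=2p$. The converse is trivial.
\end{proof}

\begin{Example}
Let $G$ be the Paley graph on $q\equiv1\pmod4$ vertices. The standard character sum estimates give $\alpha(G)\leq\sqrt q$ and $|A||B|\leq q$ for anticomplete sets $A,B$. They also show that any three vertices have $q/8+O(\sqrt q)$ common non-neighbours. Hence $\kappa_1(G)\leq q/8+O(\sqrt q)$. On the other hand, $|Q(e)|=(q-1)/4$ for every edge $e$, so $2\nd(G)\geq q/4-O(\sqrt q)$ by \eqref{Eq: cover} and \eqref{Eq: split}. Thus Corollary~\ref{Coro: iff} applies to all sufficiently large Paley graphs.
\end{Example}

\subsection{Almost all graphs}

\begin{Theorem}\label{Thm: random}
Fix $0<\theta<1$ and put $b=1-\theta$. There is a constant $C$ such that, with probability tending to $1$, the graph $G=G(n,\theta)$ has the following properties over every field.
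\begin{enumerate}
\item[(a)] $\nd(G)=(b^2/2+o(1))n$. For $1\leq p\leq\nu(G)$, the ideal $I(G)^{[p]}$ has a linear resolution if and only if $p\geq\nd(G)$.
\item[(b)] For $C(\log n)^2\leq p\leq\nu(G)$ we have $\reg I(G)^{[p]}=2p+j_p$, where $j_p$ is the largest size of an induced matching $M$ with $\nu(Q(M))\geq p$. Moreover,
\[
j_p=\frac{\log(n/p)}{2\log(1/b)}+O(1).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $L=\lceil3\log n/\log(1/b)\rceil$. The expected number of anticomplete pairs of sets of size $L$ is at most $n^{2L}b^{L^2}\leq n^{-L}$. So, with probability tending to $1$:
\begin{enumerate}
\item[(R1)] in every anticomplete pair one set has fewer than $L$ elements; in particular, $\alpha(G)<2L$.
\end{enumerate}
Fix $0<\varepsilon<1$. For a fixed set $A$, the number $|Q(A)|$ is binomial with mean $m=(n-|A|)b^{|A|}$. By Chernoff's inequality \cite[Theorem~2.1]{JLR}, it differs from $m$ by more than $\varepsilon m+t$ with probability at most $2e^{-\varepsilon t/3}$. We take $t$ to be a large multiple of $(\log n)^2$ and sum over the sets $A$ with $|A|\leq4L$. With probability tending to $1$:
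\begin{enumerate}
\item[(R2)] $\bigl|\,|Q(A)|-nb^{|A|}\bigr|\leq\varepsilon nb^{|A|}+O((\log n)^2)$ for all $A$ with $|A|\leq4L$.
\end{enumerate}
Here and below, the implied constants depend only on $\theta$ and $\varepsilon$.

Assume (R1) and (R2). Apply (R2) to the smaller set of an anticomplete pair. This shows that
\begin{equation}\label{Eq: kappa}
2\nd(G)\leq(1+\varepsilon)nb^2+O((\log n)^2),\qquad\kappa_j(G)\leq(1+\varepsilon)nb^{2j+1}+O((\log n)^2)
\end{equation}
for all $j\geq1$. An induced matching $M$ has $|M|\leq\alpha(G)<2L$. So (R2) and \eqref{Eq: cover} give
\begin{equation}\label{Eq: QM}
\bigl|2\nu(Q(M))-nb^{2|M|}\bigr|\leq\varepsilon nb^{2|M|}+O((\log n)^2).
\end{equation}
Taking $|M|=1$ and using \eqref{Eq: split}, we obtain the estimate for $\nd(G)$ in (a), since $\varepsilon$ is arbitrary.

Now fix $\varepsilon$ so small that $\lambda=b(1+\varepsilon)/(1-\varepsilon)<1$. Let $C(\log n)^2\leq p\leq\nu(G)$, and put $j=j_p+1$. Take an induced matching $M_0$ of size $j_p$ with $\nu(Q(M_0))\geq p$. Adding an edge of $G[Q(M_0)]$ to it gives an induced matching $M$ of size $j$. By the definition of $j_p$ we have $\nu(Q(M))<p$. Applying \eqref{Eq: QM} to $M$ and to $M_0$ gives
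\begin{equation}\label{Eq: jp}
(1-\varepsilon)nb^{2j}-O((\log n)^2)\leq2p\leq(1+\varepsilon)nb^{2j_p}+O((\log n)^2).
\end{equation}
Together with \eqref{Eq: kappa}, this yields $\kappa_j(G)\leq2\lambda p+O((\log n)^2)$. Moreover, $j$ and $\alpha(G)$ are $O(\log n)$. Hence \eqref{Eq: hyp} holds if $C$ is large enough.

Theorem~\ref{Thm: exact} now gives $\reg I(G)^{[p]}<2p+j$, and Lemma~\ref{Lem: lower} gives $\reg I(G)^{[p]}\geq2p+j_p$. The estimate for $j_p$ follows from \eqref{Eq: jp}, again for $C$ large. This proves (b).

If $p\geq\nd(G)$, then (b) applies for large $n$, and $j_p=0$ by \eqref{Eq: split}. So the resolution is linear. If $p<\nd(G)$, it is not linear, by Theorem~\ref{Thm: NQT}. This completes the proof of (a).
\end{proof}

\section{Claw-free graphs}\label{Sec: claw}

A graph is \emph{claw-free} if it has no induced subgraph $K_{1,3}$. By a theorem of Sumner \cite{Su} and Las Vergnas \cite{LV}, a connected claw-free graph of even order has a perfect matching. Deleting a leaf of a spanning tree shows that one of odd order has a matching missing exactly one vertex. Let $o(F)$ be the number of components of $G[F]$ of odd order. For claw-free $G$ we then have
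\begin{equation}\label{Eq: Sumner}
2\nu(F)=|F|-o(F)\qquad\text{for all }F\subseteq V .
\end{equation}
This allows us to work with $\Lambda_{p-1}(G)$ directly, and the error term no longer involves $\alpha(G)$.

\begin{Theorem}\label{Thm: claw}
If $G$ is claw-free and $2\leq p\leq\nu(G)$, then $\reg I(G)^{[p]}\leq\max\{2p,\,p+\nd(G)+1\}$.
\end{Theorem}

\begin{proof}
Put $k=p-1\geq1$. Induced subgraphs of $G$ are claw-free. By \eqref{Eq: Hochster} and Lemma~\ref{Lem: basic}(2), it therefore suffices to prove that
\begin{equation}\label{Eq: goal}
h_{2k+\delta}(\Lambda_k(G))\neq0\ \text{ and }\ \delta\geq2\quad\Longrightarrow\quad\nd(G)\geq k+\delta-1 .
\end{equation}
Write $i=2k+\delta$. For $F\in\Lambda_k(G)$, let $\beta(F)$ be the set of components of $G[F]$ whose order is odd and at least three.

Suppose that $F$ and $F\setminus\{v\}$ both lie in $\Lambda_k(G)$, and let $D$ be the component of $G[F]$ containing $v$. By \eqref{Eq: Sumner}, $o(F\setminus\{v\})=o(F)-1$. So $|D|$ is odd and all components of $G[D\setminus\{v\}]$ have even order. In particular, $\beta(F\setminus\{v\})\subseteq\beta(F)$. Thus the boundary map never creates such a component.

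It follows that the sets $F$ with $\beta(F)=\emptyset$ span a subcomplex $C'$ of $C(\Lambda_k(G))$. Likewise, let $\sigma$ be a nonempty set of pairwise anticomplete connected sets, each of odd order at least three. Then the sets $F$ with $\sigma\subseteq\beta(F)$ span a quotient complex $C^\sigma$. The projections $C^\sigma\to C^{\sigma'}$ for $\sigma\subseteq\sigma'$, with the usual alternating signs, give a sequence of chain complexes
\[
0\to C'\to C(\Lambda_k(G))\to\bigoplus_{|\sigma|=1}C^\sigma\to\bigoplus_{|\sigma|=2}C^\sigma\to\cdots .
\]
This sequence is exact. Indeed, the summand belonging to a set $F$ with $\beta(F)\neq\emptyset$ is the augmented cochain complex of the simplex on $\beta(F)$. Break the sequence into short exact sequences. We see that either $C'$ has homology in degree $i$, or some $C^\sigma$ has homology in degree $i+|\sigma|-1$.

\textit{Case 1: $C'$ has homology in degree $i$.} A set $F$ with $\beta(F)=\emptyset$ is the union of $F^+$ and an independent subset of $Q(F^+)$. Here $F^+$ has $2k$ elements and a perfect matching. The boundary map removes only isolated vertices. Thus $C'$ is the direct sum, over the possible sets $B=F^+$, of the chain complexes of $\Ind(G[Q(B)])$ shifted by $2k$. So $h_\delta(\Ind(G[Q(B)]))\neq0$ for some $B$, and $\nu(Q(B))\geq\delta$ by Lemma~\ref{Lem: basic}(3). Since $\nu(B)=k\geq1$, inequality \eqref{Eq: split} gives $\nd(G)\geq k+\delta$.

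\textit{Case 2: $C^\sigma$ has homology in degree $i+|\sigma|-1$.} Let $B$ be the union of the members of $\sigma$, and put $k'=k-\nu(B)$. Then $\nu(B)\geq1$, and $|B|=2\nu(B)+|\sigma|$ by \eqref{Eq: Sumner}. The complex $C^\sigma$ is $C(\Lambda_{k'}(G[Q(B)]))$ shifted by $|B|$. Hence $\Lambda_{k'}(G[Q(B)])$ has homology in degree
\[
i+|\sigma|-1-|B|=2k'+\delta-1 .
\]
By Lemma~\ref{Lem: basic}(1), $\nu(Q(B))\geq k'+\delta-1\geq1$. Now \eqref{Eq: split} gives $\nd(G)\geq\nu(B)+k'+\delta-1=k+\delta-1$.

This proves \eqref{Eq: goal}.
\end{proof}

Theorem~\ref{Intro: claw} follows from this bound and Theorem~\ref{Thm: NQT}.

\begin{Example}\label{Exa: crown}
Let $p\geq2$, and let $G$ consist of two cliques on $2p+1$ vertices joined by a perfect matching. It is the complement of a crown graph, and it is claw-free. By \cite[Section~4]{NQT}, the ideal $I(G)^{[p]}$ is linearly related but does not have a linear resolution. Theorems~\ref{Thm: NQT} and~\ref{Thm: claw} then force $\nd(G)=p$ and $\reg I(G)^{[p]}=2p+1$. So the bound of Theorem~\ref{Thm: claw} is attained for every $p\geq2$.

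Here $\nu(Q(e))\leq p-1$ for every edge $e$, and $\kappa_1(G)=2p+1$. So the conclusion of Theorem~\ref{Thm: exact} fails for $j=1$, although \eqref{Eq: hyp} is missed only by an additive constant.
\end{Example}

\section{Open questions}\label{Sec: questions}

An error term in Theorem~\ref{Thm: all} is unavoidable, as the case $p=1$ and Example~\ref{Exa: crown} show. We know of no obstruction other than these two.

\begin{Question}\label{Q: sharp}
Let $G$ be any graph. Does $I(G)^{[p]}$ have a linear resolution whenever $\nd(G)<p\leq\nu(G)$ and $p\geq\reg I(G)-1$?
\end{Question}

In the proof of Theorem~\ref{Thm: claw}, the extra unit is lost only in Case~2. That case involves odd components with at least three vertices, such as the odd cliques of Example~\ref{Exa: crown}. This suggests asking whether the loss disappears in the absence of odd cycles.

\begin{Question}
If $G$ is bipartite, does every linearly related squarefree power of $I(G)$ have a linear resolution?
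\end{Question}

Finally, Theorem~\ref{Thm: random}(b) does not cover the first $O((\log n)^2)$ squarefree powers.

\begin{Question}
What is the regularity of $I(G(n,\theta))^{[p]}$ in this range, and is it independent of the field with probability tending to $1$?
\end{Question}

\end{document}
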